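# An accuracy threshold for the repetition cat code via masked photon counting

Claude

*Autonomous unpublished manuscript*

## Abstract

A line of cat qubits under an outer repetition code is a compact quantum memory, and it has been operated at distance $d=5$. Published versions of this architecture have no accuracy threshold: on fixed hardware, the logical error has a minimum that neither a longer code nor a larger cat can lower. Here we show theoretically that a different syndrome measurement removes this minimum. A coherent probe counts the photons in two neighboring cats plus twice the photons in a coherent flag mode. The parity of the count is the stabilizer, and heterodyne detection of the flag reveals the back-action. No ancilla qubit is used. We include photon loss in every mode and inefficient detection, and hold the cycle time $T$, the coupling strength and the two-photon dissipation rate fixed. We prove that the logical error per cycle can be made arbitrarily small whenever the storage loss rate obeys $\kappa T<1/3$, with no active bit-flip correction. In the limit of complete stabilization, the threshold is exactly one third photon loss per cycle. The price is ancilla amplitudes that grow as the target error falls.

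## Introduction

Two-photon dissipation confines an oscillator to the span of two coherent states $|\pm\alpha\rangle$ and suppresses bit flips exponentially in $\alpha^2$ [1]. The remaining phase flips can be corrected by a repetition code [2]. Putterman *et al.* built such a memory with transmon ancillas and measured a logical error of $1.65\%$ per cycle at $d=5$ [3].

Later work has concentrated on the bit flips that a faulty ancilla passes to the data. These can be corrected by a thin surface code [4], or suppressed with $0$-$n$ Fock ancillas [5], unitary cat–cat gates [6] or continuous-variable flags [7]. The last two proposals are closest to our aims. Reference [6] projects errors near $10^{-9}$ for millisecond cavities. Reference [7] protects conditional rotations to all orders in ancilla decay.

A second limit survives these improvements. Reducing bit flips requires a larger $\alpha^2$, which drives the phase-flip probability toward $1/2$. A repetition code with noisy syndromes fails before that value is reached. The architecture therefore has an optimal size and no threshold [8,9]. The resulting floor is very low for excellent hardware [9], but rises quickly with the loss per cycle.

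In this work, we remove the floor by making syndrome extraction faster and more accurate as the ancilla amplitudes grow. We combine two existing ideas: photon counting with a strong probe and a weak cross-Kerr phase [10,11], and the flag of Décultot, Gautier and Mirrahimi [7]. The flag was introduced to undo rotations caused by decay of an ancilla qubit. We use it to undo the entire back-action of a photon count, so that the qubit can be dropped. To our knowledge, this measurement and the threshold theorems are new. We report no experiment or simulation, and do not claim to improve the measured error of Ref. [3].

## A repetition cat code with linear ancillas

The data occupy an odd number $d\ge3$ of modes $a_i$, with photon numbers $n_i$ and real amplitude $\alpha\ge1$. The even and odd cat states are $|\pm\rangle$. We write $X=(-1)^n$ and $Z=|+\rangle\langle-|+|-\rangle\langle+|$. The stabilizers are $S_j=X_jX_{j+1}$, and the logical operators are $X_L=X_1$ and $Z_L=\prod_iZ_i$.

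Each data mode is subject to

$$
\mathcal L(t)=\kappa\,\mathcal D[a]+\kappa_2(t)\,\mathcal D[a^2-\alpha^2],\tag{1}
$$

where $\mathcal D$ is the Lindblad dissipator. The rate $\kappa_2(t)$ equals $\kappa_2$ during the last $t_s$ of each cycle and vanishes otherwise.

Each check $j$ has a probe mode $b_j$ and a flag mode $f_j$, with loss rates $\kappa_b$ and $\kappa_f$. One cycle has five steps.

1. Prepare the probes and flags in coherent states $|\beta\rangle$ and $|\gamma\rangle$.
2. For a window $t_c=\pi/(k\chi)$, with $k$ a positive integer, apply
$$
H=\chi\sum_j b_j^\dagger b_j\,M_j,\qquad M_j=n_j+n_{j+1}+2f_j^\dagger f_j .\tag{2}
$$
3. Heterodyne each probe and round its phase to a multiple of $\pi/k$. Report the parity of that multiple as the value of $S_j$.
4. Heterodyne each flag, obtaining a phase $\xi_j$. Apply $e^{-i\xi_j(n_j+n_{j+1})/2}$, which is a phase update of the two stabilizing drives.
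5. Turn on two-photon dissipation until the cycle ends.

The detected photon numbers are $G_b=\eta_b\beta^2$ and $G_f=\eta_f\gamma^2$. The efficiencies $\eta_b,\eta_f>0$ include all loss before detection. All rates and efficiencies are fixed, as are $T$, $t_s$ and the readout and feedback delays. We are free to choose only $d,k,\alpha,\beta,\gamma$. Switching is ideal, and there is no noise beyond that listed.

We treat step 5 in two ways.

- With **finite stabilization**, Eq. (1) holds as written, and we set $\ell=\kappa T$.
- With **complete stabilization**, loss acts alone for the time $T$ and is followed by the channel $\mathcal R=\lim_{t\to\infty}e^{t\mathcal D[a^2-\alpha^2]}$. We then set $\ell=1-e^{-\kappa T}$.

As in Ref. [3], performance is defined by two memory experiments. The phase-flip experiment starts from any product of cat states and ends with an ideal parity readout. The decoder sees only stabilizer values and predicts whether $X_L$ flipped.

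The bit-flip experiment starts from any eigenstate of $Z_L$ and ends with an ideal readout of $Z_L$. With finite stabilization, this readout is $\prod_i\operatorname{sign}(a_i+a_i^\dagger)$.

For each experiment, the error per cycle is $\sup_R P_{\rm fail}(R)/R$, where $R$ is the number of cycles. The overall error is $\epsilon_L=(\epsilon_{\rm phase}+\epsilon_{\rm bit})/2$.

## Noise-biased checks from masked photon counting

A direct count of $n_j+n_{j+1}$ would reveal $S_j$, but would also rotate both cats by an unknown angle. The flag masks the count with a random even number. It also rotates by twice the unknown angle, and so records that angle modulo $\pi$. The remaining ambiguity is the harmless operator $S_j$.

**Lemma 1.**

*(a) Suppose the data have definite parities. The probability that report $j$ is wrong, although neither of its data modes lost a photon in the window, is at most*

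$$
v=\kappa_f\gamma^2t_c+e^{-G_b\sin^2(\pi/2k)} .\tag{3}
$$

*(b) Averaged over ancilla outcomes, steps 1–4 act on the data as pure loss, followed by a random product of stabilizers and by rotations through*

$$
\varphi_i=-(\delta_{i-1}+\delta_i)/2 .\tag{4}
$$

*Here $\delta_0=\delta_d=0$. The other $\delta_j\in(-\pi,\pi]$ are independent of each other and of the data, and satisfy*

$$
\Pr(|\delta_j|>x)\le e^{-G_fx^2/\pi^2}.\tag{5}
$$

*Part (b) also holds when the data's loss events are recorded.*

The proof is in Appendix A. The back-action does not depend on $k$, $\beta$ or $\kappa_b$. A stronger probe therefore shortens the window and sharpens the readout at no cost in bit flips. For example, $k=10$ and $G_b=300$ give a window ten times shorter than the usual $\pi/\chi$, with the last term of Eq. (3) below $10^{-3}$.

## Correcting phase flips whose probability approaches one half

Three more quantities enter the bounds:

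$$
B=e^{-2\ell\alpha^2}-e^{-2(1-\ell)\alpha^2},\qquad
u=\kappa t_c\,\alpha^2\coth\alpha^2,\qquad
\Delta=\frac{6d\alpha^2}{\sqrt{G_f}} .\tag{6}
$$

A cat flips its parity in one cycle with probability at most $(1-B)/2$. It loses a photon inside the window with probability at most $u$. With finite stabilization, these two statements apply to a reference process without the rotations (4), and $\Delta$ bounds the effect of restoring them.

**Proposition 1.** *Let $\ell<1/2$.*

*(a) With finite stabilization and majority decoding in each cycle,*

$$
\epsilon_{\rm phase}\le(1-B^2)^{d/2}+d(u+v)+\Delta .\tag{7}
$$

*(b) With complete stabilization, suppose $B\le1/2$ and $u,v\le2^{-33}B^8$. Then minimum-weight matching with suitable weights gives*

$$
\epsilon_{\rm phase}\le16B^{-2}e^{-B^2d/4}.\tag{8}
$$

The proofs are in Appendices C and D. In both cases, a distance of order $B^{-2}\approx e^{4\ell\alpha^2}$, times a logarithm, suffices however large the cats become.

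## Suppressing bit flips under pulsed stabilization

A bit flip on any of the $d$ cats is a logical error. The suppression per cat must therefore outpace the growth of $d$.

**Proposition 2.**

*(a) With finite stabilization, let $0<h<1/2$ and $\ln(2\alpha^2)\le\kappa_2h^2\alpha^2t_s$. Then*

$$
\epsilon_{\rm bit}\le\tfrac32\,d\,p_X+\Delta,\qquad
p_X=e\,(2\alpha^2)^{2\kappa/(\kappa_2h^2)}\,e^{-(2-2\ell-3h)\alpha^2}.\tag{9}
$$

*(b) With complete stabilization and $G_f\ge10\alpha^4$,*

$$
\epsilon_{\rm bit}\le54\,d\,\alpha^2e^{-2(1-\ell)\alpha^2}.\tag{10}
$$

The proofs are again in Appendices C and D. The ratio $\kappa/\kappa_2$ affects only the polynomial prefactor in Eq. (9).

## Overall logical error and threshold

The required distance grows with exponent $4\ell$, while bit flips fall with exponent $2(1-\ell)$. The second exponent is the larger one when $\ell<1/3$.

**Theorem 1.** *With finite stabilization, fix any $\kappa_2,t_s,\chi,\eta_b,\eta_f>0$ and any ancilla loss rates. Suppose $0<\ell=\kappa T<1/3$. For every $\epsilon>0$, some choice of $d,k,\alpha,\beta,\gamma$ gives $\epsilon_L\le\epsilon$. As $\epsilon\to0$, one can take*

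$$
\alpha^2=\frac{(1+o(1))\ln(1/\epsilon)}{2-6\ell},\qquad
d=\epsilon^{-2\ell/(1-3\ell)-o(1)},\tag{11}
$$

*with $k,\beta,\gamma$ polynomial in $1/\epsilon$.*

*Proof.* Fix $h<1/2$ with $3h<2-6\ell$. Let $d$ be the least odd integer above $2B^{-2}\ln(4/\epsilon)$. The first term of Eq. (7) is then at most $\epsilon/4$.

Since $B^{-2}=e^{(4\ell+o(1))\alpha^2}$, we have $\tfrac32dp_X\le\epsilon/2$ for a suitable $\alpha^2=(1+o(1))\ln(1/\epsilon)/(2-6\ell-3h)$.

Next take $G_f=(24d\alpha^2/\epsilon)^2$, so that $\Delta=\epsilon/4$. Finally take $k=O(d\gamma^2/\epsilon)$ and $G_b=O(k^2\ln(d/\epsilon))$ large enough that $d(u+v)\le\epsilon/2$. Both errors are now at most $\epsilon$. Letting $h$ decrease slowly with $\epsilon$ gives Eq. (11). ∎

This proof uses very large ancilla amplitudes, because it counts every imperfection of a check as a failure. With complete stabilization we can do better, and can also locate the threshold exactly.

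**Theorem 2.** *With complete stabilization and $0<\ell<1/3$, the error $\epsilon_L\le\epsilon$ is reached with the scalings (11) and*

$$
\gamma^2=O(\ln^2(1/\epsilon)),\qquad k=d^{4+o(1)},\qquad\beta^2=d^{8+o(1)}.
$$

*If $\ell>1/3$, then $\epsilon_L$ is bounded away from zero for all $d$ and $\alpha\ge1$, even with perfect checks.*

*Proof.* Take $G_f=10\alpha^4$, $k=O(\alpha^4B^{-8})$ and $G_b=O(k^2\alpha^2)$, large enough for Proposition 1(b). Let $d$ be the least odd integer above $4B^{-2}\ln(16B^{-2}/\epsilon)$. Equation (8) is then at most $\epsilon$. Equation (10) is at most $\epsilon$ for $\alpha^2$ as in Eq. (11). The converse is proved in Appendix D. ∎

For comparison, consider a scheme that returns one bit per check per cycle with a fixed error probability. Even complete protection from ancilla-induced bit flips leaves it with a floor.

**Proposition 3.** *Consider independent Pauli noise with constants $\ell,C>0$ and $0<q\le1/2$. In each cycle, a cat has a phase flip with probability $(1-e^{-2\ell\alpha^2})/2$, and a bit flip with probability in $[e^{-C\alpha^2},1/2]$. Each report is wrong with probability $q$. Then, for all $d$, $\alpha$ and decoders,*

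$$
\max(\epsilon_{\rm bit},\epsilon_{\rm phase})\ge\min\Big\{(q/4)^{C/\ell},\ \frac1{4(\lceil C/\ell\rceil+2)}\Big\}.\tag{12}
$$

The proof is in Appendix E. The device of Ref. [3] has $\kappa T\approx2.8\,\mu{\rm s}/60\,\mu{\rm s}\approx0.047$, about one seventh of our threshold. At that loss, Eq. (11) gives $d\sim\epsilon^{-0.11}$.

## Conclusion and Outlook

We have shown that a line of cat qubits with only $XX$ checks has an accuracy threshold against photon loss, at fixed cycle time and fixed two-photon dissipation rate. The ancillas need only coherent states, a cross-Kerr coupling and heterodyne detection.

The result is asymptotic, and our constants do not establish an advantage at present device parameters. The overhead is a power of $1/\epsilon$, whereas two-dimensional codes with active bit-flip correction achieve polylogarithmic overhead. The window also shrinks, and the probe grows, as the target error falls.

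The model omits heating, pure dephasing, self-Kerr terms and errors in the $1{:}1{:}2$ weights of Eq. (2). We expect these to limit the usable amplitudes in a device. Engineered cross-Kerr couplings between cavities have been demonstrated [12], and finding how large a value of $k$ they support is a natural next step.

# Supplemental information

## Appendix A: Probe readout and flag feedback

**Heterodyne phase error.** For $G$ detected photons, the outcome is a complex number of modulus $\sqrt G$ plus isotropic Gaussian noise of variance $1/2$ per quadrature. The law of the phase error $\delta$ does not depend on the signal phase.

For $x\le\pi/2$, the event $|\delta|>x$ lies in two half-planes, each at distance $\sqrt G\sin x$ from the signal. Hence

$$
\Pr(|\delta|>x)\le e^{-G\sin^2x}.\tag{A1}
$$

For larger $x$, the probability is at most $e^{-G}$. Together these bounds give Eq. (5).

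**Proof of Lemma 1(a).** The Hamiltonian (2) conserves all photon numbers. The joint law of loss events and probe outcomes therefore depends only on the number-diagonal part of the data and flags.

Condition on their initial photon numbers and loss times. Probe $j$ remains coherent, with deterministic amplitude and phase $-\chi\int M_j\,dt$. Without data or flag loss in the window, this phase is $-\pi M_j/k$.

Correct rounding then returns $M_j$ modulo $2k$, whose parity is that of $n_j+n_{j+1}$. Flag loss has probability at most $\kappa_f\gamma^2t_c$. Equation (A1) at $x=\pi/2k$ bounds the rounding error.

**Proof of Lemma 1(b).** Once the probes are traced out, only their number-diagonal part matters. Each probe number follows a classical decay process, independent of the data. Its effect is the random unitary $e^{-i\Theta_jM_j}$, where $\Theta_j=\chi\int b_j^\dagger b_j\,dt$.

Loss commutes with rotations up to a phase in each jump operator. We may therefore apply this unitary after the loss, whether or not the jumps are recorded.

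Given $\Theta_j$, the flag is a coherent state of phase $-2\Theta_j$, unentangled from the data. Thus $\xi_j=-2\Theta_j+\delta_j+2\pi m_j$ for an integer $m_j$. The net data rotation is

$$
e^{-i(\Theta_j+\xi_j/2)(n_j+n_{j+1})}=S_j^{m_j}\,e^{-i\delta_j(n_j+n_{j+1})/2}.
$$

Multiplying over $j$ proves the lemma. ∎

Conjugation by $S_j$ commutes with all later data channels. It changes neither the loss record nor the final readouts, so we drop these factors from now on.

## Appendix B: Representation of a single cat

Define

$$
\Lambda(z,w)=\frac{|w\rangle\langle z^*|}{\langle z^*|w\rangle},\qquad P=zw .
$$

For a bounded operator $O$, the function $\operatorname{Tr}[O\Lambda]$ is entire in $(z,w)$. Multiplying $O$ on the left by $a^\dagger$ or $a$ acts on this function as $z$ or $w+\partial_z$. Multiplying on the right by $a$ or $a^\dagger$ acts as $w$ or $z+\partial_w$. It follows that $\mathcal L\Lambda=\mathcal A\Lambda$, where

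$$
\mathcal A=\frac{\kappa_2(t)}2\Big[(\alpha^2-z^2)(\partial_z^2+2w\partial_z)+(\alpha^2-w^2)(\partial_w^2+2z\partial_w)\Big]-\frac\kappa2(z\partial_z+w\partial_w).\tag{B1}
$$

On the real square $[-\alpha,\alpha]^2$, this operator generates a diffusion. At each edge, the normal noise vanishes and the drift points inward, so paths remain in the square. This is the bounded positive-$P$ representation of Refs. [13,14].

Let $\mathcal E_{t,s}$ be the propagator of Eq. (1). By Itô's formula, $\mathcal E_{t,s}\Lambda(z_s,w_s)$ has zero drift in $s$. Since the square is compact, there are no boundary terms at infinity, and

$$
\mathcal E_{t,0}\Lambda(z_0,w_0)=\mathbb E\,\Lambda(z_t,w_t).
$$

The cat states are

$$
|\pm\rangle\langle\pm|=\frac{\Lambda(\alpha,\alpha)+\Lambda(-\alpha,-\alpha)\pm e^{-2\alpha^2}[\Lambda(\alpha,-\alpha)+\Lambda(-\alpha,\alpha)]}{2(1\pm e^{-2\alpha^2})}.\tag{B2}
$$

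The absolute weights sum to at most $\coth\alpha^2$. Also $\operatorname{Tr}[n\Lambda]=P$ and $\operatorname{Tr}[n^2\Lambda]=P^2+P$, with $|P|\le\alpha^2$. Number moments do not depend on coherences between the two parities. Hence, from any initial cat-qubit state and at all times,

$$
\langle n\rangle\le\alpha^2\coth\alpha^2,\qquad\langle n^2\rangle\le4\alpha^4.\tag{B3}
$$

Direct differentiation gives

$$
\mathcal Ae^{-\vartheta P}=\Big\{\kappa\vartheta P-\tfrac12\kappa_2(t)\,\vartheta(2-\vartheta)\big[\alpha^2(z^2+w^2)-2P^2\big]\Big\}e^{-\vartheta P}.\tag{B4}
$$

Finally, let $O$ be a Hermitian operator of norm at most one that anticommutes with $X$. Its compression to the cat qubit is $o|+\rangle\langle-|+o^*|-\rangle\langle+|$, with $|o|\le1$. Writing $\mathcal N=\sqrt{1-e^{-4\alpha^2}}$, we have

$$
\langle\alpha|O|\alpha\rangle=\mathcal N\operatorname{Re}o,\qquad\langle-\alpha|O|\alpha\rangle=i\mathcal N\operatorname{Im}o.\tag{B5}
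$$

## Appendix C: Finite stabilization

### 1. Removing the residual rotations

In the reference process, all $\varphi_i$ vanish and the modes evolve independently under Eq. (1). A rotation by $\varphi$ changes a state by at most $|\varphi|\langle n^2\rangle^{1/2}$ in trace distance. Equations (4) and (5) give

$$
\mathbb E|\varphi_i|\le\frac{\pi^{3/2}}{2\sqrt{G_f}} .
$$

Restore the rotations one cycle at a time, starting from the last. Each is then applied to a reference state, for which Eq. (B3) holds, and subsequent channels cannot increase trace distance. After $R$ cycles, the joint state of the data and their loss record is therefore within $R\Delta$ of the reference.

### 2. Proof of Proposition 1(a)

Work in the reference process and let $B_0=e^{-2\ell\alpha^2}$. At $\vartheta=2$, Eq. (B4) becomes $\mathcal Ae^{-2P}=2\kappa Pe^{-2P}$. By Grönwall's inequality, one cycle multiplies $\mathbb Ee^{-2P}$ by a factor in $[B_0,B_0^{-1}]$.

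Let $\mathcal E$ be the one-cycle channel. Since $\operatorname{Tr}[X\Lambda]=e^{-2P}$ and $X\Lambda(z,w)=e^{-2P}\Lambda(z,-w)$,

$$
\operatorname{Tr}\big[X\,\mathcal E(X\Lambda(z,w))\big]\in[B_0,B_0^{-1}]
$$

throughout the square.

The state $\rho$ at the start of a cycle commutes with $X$. The correlation between the parities before and after the cycle is thus $\operatorname{Tr}[X\mathcal E(X\rho)]$. By Eq. (B2), it is at least $B_0$ for an initially even cat. For an initially odd cat, it is at least

$$
\frac{B_0-e^{-2\alpha^2}/B_0}{1-e^{-2\alpha^2}}\ge B .
$$

The modes therefore flip independently, each with probability at most $(1-B)/2$. By Chernoff's bound, a majority flip in a given cycle with probability at most $(1-B^2)^{d/2}$. Equation (B3) bounds the probability of a window loss by $u$ per mode.

Decoding succeeds if no majority flips and every report is correct. A union bound, Lemma 1(a) and the distance $R\Delta$ give Eq. (7). ∎

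### 3. Proof of Proposition 2(a)

Start the diffusion at $(\alpha,\alpha)$. Put $D=\alpha^2-P$ and $\theta=2-h$, and let $\tau$ be the first time that $P=h\alpha^2$.

Before $\tau$, we have $\alpha^2(z^2+w^2)-2P^2\ge2PD$. For $0\le\vartheta\le\theta$, Eq. (B4) then implies

$$
\mathcal Ae^{\vartheta D}\le\big[2\kappa\alpha^2-\kappa_2(t)h^2\alpha^2\vartheta D\big]e^{\vartheta D}.\tag{C1}
$$

*The end of each pulse resets an exponential moment.* Consider the last $s_0=\ln(2\alpha^2)/(\kappa_2h^2\alpha^2)\le t_s$ of a cycle. For $0\le s\le s_0$, set

$$
\vartheta(s)=\theta e^{-\kappa_2h^2\alpha^2(s_0-s)} .
$$

By Eq. (C1), $\exp[\vartheta(s)D-2\kappa\alpha^2s]$, stopped at $\tau$, is a supermartingale. On paths that have not yet stopped, it starts below $e$, because $\vartheta(0)\le\alpha^{-2}$ and $D\le\alpha^2$. Hence, at every cycle boundary $mT$,

$$
\mathbb E\big[e^{\theta D};\,\tau>mT\big]\le K,\qquad K=e\,(2\alpha^2)^{2\kappa/(\kappa_2h^2)}.\tag{C2}
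$$

The bound also holds at $m=0$, where $D=0$.

*Escape within one cycle is rare.* During the next cycle, $e^{\theta D-2\kappa\alpha^2t}$, stopped at $\tau$, is also a supermartingale. At $\tau$ we have $D=(1-h)\alpha^2$. Therefore

$$
\Pr\big(mT<\tau\le(m+1)T\big)\le Ke^{2\ell\alpha^2-\theta(1-h)\alpha^2}\le p_X .
$$

*Readout.* A Gaussian integral gives

$$
\operatorname{Tr}[\operatorname{sign}(a+a^\dagger)\Lambda]=\operatorname{erf}\big((z+w)/\sqrt2\big).
$$

On $\{\tau>RT\}$, both $z$ and $w$ remain positive by continuity. There $1-\operatorname{erf}\le e^{-2P}\le e^{-\theta\alpha^2}e^{\theta D}$. Using Eq. (C2),

$$
1-\mathbb E\operatorname{erf}\le2Rp_X+p_X\le3Rp_X .
$$

Apply Eq. (B5) to the Heisenberg-evolved readout. The diffusion is real, so $\operatorname{Im}o=0$. We may assume $3Rp_X\le1$, since Eq. (9) is otherwise trivial for this $R$. Then $0\le1-3Rp_X\le o\le1$.

The logical readout compresses to $o^dZ_L$. Its failure probability is $(1-o^d)/2\le\tfrac32dRp_X$. Adding $R\Delta$ proves Eq. (9). ∎

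For rigorous results on continuously stabilized cats, see Ref. [15].

## Appendix D: Complete stabilization

### 1. Proof of Proposition 1(b)

We adapt the path-counting argument of Ref. [16]. Given the past, each cycle starts in a product of cat states. Summing over the number of lost photons gives the parity correlation

$$
\frac{e^{-2\ell\alpha^2}\pm e^{-2(1-\ell)\alpha^2}}{1\pm e^{-2\alpha^2}}\ge B\tag{D1}
$$

for an initial state $|\pm\rangle$. Put $p=(1-B)/2\ge1/4$ and $\sigma=2^{-33}B^8$.

In a given cycle, let $e_i$ indicate a parity flip and $W_i$ a window loss on cat $i$. Let $V_j$ indicate a flag loss in the window or a probe phase error above $\pi/2k$.

By Appendix A, the pairs $(e_i,W_i)$ and the variables $V_j$ are mutually independent given the past. Their probabilities are at most $p$ for $e_i$ and $\sigma$ for $W_i$ and $V_j$. Report $j$ can be wrong only if $W_j+W_{j+1}+V_j\ge1$.

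Use the usual matching graph, with horizontal edges for data flips and vertical edges for wrong reports. Give them weights $\ln y_h$ and $\ln y_v$, where

$$
y_h=(1-p)/p,\qquad y_v=(2\sigma)^{-1/2}.
$$

If matching fails, some self-avoiding path $\Gamma$ joins the two spatial boundaries and has at least half its weight on faulty edges. Let $I_g$ indicate a fault on edge $g$. By Markov's inequality, this event has probability at most

$$
\mathbb E\prod_{g\in\Gamma}y_g^{\,I_g-1/2}.
$$

One cat in one cycle affects $r\in\{0,1\}$ horizontal edges of $\Gamma$ and $m\le2$ vertical edges. For $m=0$, its conditional moment is at most $[2(1-p)]^r$. For $m\ge1$,

$$
\mathbb E\big[y_h^{re_i}y_v^{mW_i}\big]\le[2(1-p)]^r+\sigma y_h^ry_v^2\le2\,[2(1-p)]^r,
$$

where we used $y_h/[2(1-p)]\le2$. Similarly, $\mathbb Ey_v^{V_j}\le2$.

A vertical edge involves two cats and one $V_j$. Conditioning cycle by cycle, we find that each horizontal edge contributes at most $\lambda$ and each vertical edge at most $\nu$, where

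$$
\lambda=2\sqrt{p(1-p)}=\sqrt{1-B^2},\qquad\nu=8y_v^{-1/2}=B^2/32 .
$$

A path consists of straight horizontal runs, possibly empty, separated by vertical steps. Its net displacement is $d$. Set $\omega=(1+\lambda)/(2\lambda)$. Then

$$
Q=\sum_{s\in\mathbb Z}\lambda^{|s|}\omega^s\le\frac4{1-\lambda}\le\frac8{B^2},\qquad2\nu Q\le\frac12,\qquad\omega^{-1}\le1-\frac{B^2}4 .
$$

There are $R$ starting edges. The sum over paths is at most

$$
R\,\omega^{-d}\,Q\sum_{j\ge0}(2\nu Q)^j\le16RB^{-2}e^{-B^2d/4}.\qquad∎
$$

### 2. Proof of Proposition 2(b)

Let $\tilde Z=\mathcal R^\dagger(Z)$. The conserved quantities computed in Ref. [1] give, for any coherent state $|\zeta\rangle$,

$$
\langle\zeta|\tilde Z|\zeta\rangle=2\operatorname{Re}\Big[\frac{i\alpha\zeta^*e^{-|\zeta|^2}}{\sqrt{2\sinh2\alpha^2}}\int_0^\pi e^{-i\phi}I_0\big(|\alpha^2-\zeta^2e^{2i\phi}|\big)\,d\phi\Big],
$$

where $I_0$ is the modified Bessel function. Substitute $s=2\alpha|\zeta|\cos(\phi+\arg\zeta)$ and continue analytically. This yields

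$$
\operatorname{Tr}[\tilde Z\Lambda(z,w)]=\frac{2e^{-A}}{\mathcal N}\int_0^YI_0\big(\sqrt{A^2-s^2}\big)\,ds,\qquad A=\alpha^2+zw,\quad Y=\alpha(z+w).\tag{D2}
$$

Loss followed by a rotation $\varphi$ sends $|\alpha\rangle$ to $|\zeta\rangle$, where $\zeta=\sqrt{1-\ell}\,\alpha e^{i\varphi}$. It sends $|\alpha\rangle\langle-\alpha|$ to $e^{-2\ell\alpha^2}|\zeta\rangle\langle-\zeta|$.

First let $|\varphi|\le\pi/2$. At $(z,w)=(\zeta^*,\zeta)$, we have $A-Y=|\alpha-\zeta|^2\le2\alpha^2$ and $\sqrt{A^2-Y^2}=|\alpha^2-\zeta^2|$. Define

$$
E=\alpha^2+|\zeta|^2-|\alpha^2-\zeta^2| .
$$

Because $|\alpha^2-\zeta^2|=\alpha^2\sqrt{\ell^2+4(1-\ell)\sin^2\varphi}$,

$$
E\ge2(1-\ell)\alpha^2-2\alpha^2|\varphi| .
$$

We use the identity $\int_0^AI_0(\sqrt{A^2-s^2})\,ds=\sinh A$, the monotonicity of $I_0$, and $I_0(x)\le e^x$. Evaluating Eq. (D2) at $(\pm\zeta^*,\zeta)$ gives

$$
1-\langle\zeta|\tilde Z|\zeta\rangle\le e^{-2A}+2|\alpha-\zeta|^2e^{-E},\qquad
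|\langle-\zeta|\tilde Z|\zeta\rangle|\le\frac{4\alpha|\operatorname{Im}\zeta|}{\mathcal N}e^{-E}.
$$

Apply Eq. (B5) to the operator $Z$ evolved backward through one cycle. Since $E\le A$ and $\alpha\ge1$,

$$
|o(\varphi)-1|\le10\alpha^2e^{-2(1-\ell)\alpha^2+2\alpha^2|\varphi|}.\tag{D3}
$$

For $|\varphi|>\pi/2$, the right side exceeds $2$. Equation (D3) therefore holds for every $\varphi$.

Integrating Eq. (5), with $G_f\ge10\alpha^4$, gives

$$
\mathbb Ee^{\alpha^2|\delta_j|}\le1+\frac{\pi^{3/2}\alpha^2}{\sqrt{G_f}}e^{\pi^2\alpha^4/4G_f}\le3.26 .
$$

Thus $\mathbb Ee^{2\alpha^2|\varphi_i|}\le10.7$.

Let $\mathcal C$ be the channel for one cycle on all $d$ cats. Telescoping over modes gives

$$
\|\mathcal C^\dagger(Z_L)-Z_L\|\le\sum_i\mathbb E|o(\varphi_i)-1|\le107\,d\alpha^2e^{-2(1-\ell)\alpha^2}.
$$

These deviations add at most linearly over cycles. The failure probability is at most half the total deviation, which proves Eq. (10). ∎

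### 3. Converse in Theorem 2

With perfect checks, one cycle flips $Z_L$ with probability $(1-o(0)^d)/2$, where $0\le o(0)<1$. The last inequality is strict because loss maps both $Z$ eigenstates to rank-two states with the same support. By continuity, a vanishing error requires $\alpha\to\infty$.

In that limit, Eqs. (B5) and (D2) give

$$
1-o(0)\ge2e^{-A}\int_Y^{Y+1}I_0\big(\sqrt{A^2-s^2}\big)\,ds-O(e^{-4\alpha^2})=e^{-2(1-\ell)\alpha^2-o(\alpha^2)} .
$$

A vanishing bit-flip error therefore requires $d\le e^{2(1-\ell)\alpha^2+o(\alpha^2)}$.

Now compare the initial states $|+\rangle^{\otimes d}$ and $|-\rangle^{\otimes d}$. By Eq. (D1), their single-mode parity distributions after one cycle approach the uniform one and differ by $O(e^{-2\ell\alpha^2})$. The squared Hellinger distance is subadditive on products. The two $d$-mode distributions are thus within $O(\sqrt d\,e^{-2\ell\alpha^2})$ in total variation.

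The decoded logical outcome must distinguish them. A vanishing phase-flip error therefore requires $d=\Omega(e^{4\ell\alpha^2})$. The two requirements on $d$ conflict when $\ell>1/3$. ∎

## Appendix E: The floor at fixed syndrome error

We prove Proposition 3 by an information-percolation argument in the spirit of Ref. [17].

If $\alpha^2\le\ln(4/q)/\ell$, one cycle causes a logical bit flip with probability at least $e^{-C\alpha^2}\ge(q/4)^{C/\ell}$. If $d\ge e^{C\alpha^2}$, that probability is at least $(1-e^{-2})/2$. Assume that neither case holds.

The noise has an equivalent description. In each cycle, a parity is kept with probability $B_0=e^{-2\ell\alpha^2}$ and is otherwise replaced by a uniform bit. A report is kept with probability $1-2q$ and is otherwise replaced by a uniform bit.

On the space-time lattice of parities, call the corresponding time and space bonds open when they are kept. Suppose that no open path joins the initial and final times. Flip the final parities and all parities connected to them by open bonds. This preserves the probability of the history and every report, but changes the final $X_L$. Any decoder then fails with probability $1/2$.

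An open self-avoiding path across $R$ cycles has at least $R$ time bonds. Each has two possible directions and is followed by a straight spatial run. The total weight of such runs is $\sum_{s\in\mathbb Z}(1-2q)^{|s|}\le1/q$.

Our assumption on $\alpha$ gives $2B_0/q\le\tfrac12e^{-\ell\alpha^2}$. The probability that an open path exists is therefore at most

$$
d\sum_{j\ge R}(2B_0/q)^j\le2d\,2^{-R}e^{-R\ell\alpha^2}.
$$

For $R=\lceil C/\ell\rceil+2$, this is at most $1/4$. The decoder fails within $R$ cycles with probability at least $3/8$, which proves Eq. (12). ∎
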